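\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\dr}{\mathcal{D}_{\mathsf{reg}}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\hh}{\mathsf{H}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\XX}{\mathbf{x}^2}
\newcommand{\YY}{\mathbf{y}^2}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
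\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\vi}{\textup{\textsf{(i)}}\ }
\newcommand{\vii}{\textup{\textsf{(ii)}}\ }

\begin{document}
\setlength{\parindent}{6mm}
\setlength{\parskip}{3pt}

\centerline{\Large\bf THE HEAT FLOW AND DIFFERENTIAL}
\vskip 2pt
\centerline{\Large\bf OPERATORS ON QUASI-INVARIANTS}
\vskip 4mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}{\footnotesize\noindent
Berest, Etingof and Ginzburg proved that the differential operators on the
algebra $Q_c$ of quasi-invariants of a finite Coxeter group form a simple ring
$\dd(Q_c)$, Morita equivalent to the Weyl algebra. We give a short proof that
uses only textbook properties of the Weyl algebra. It rests on one observation:
a nonzero $\dd$-module that is invariant under the heat flow
$x\mapsto x+t\partial$ cannot be supported on the reflection hyperplanes.

We then deduce their companion results. For integral $c$ the rational Cherednik
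algebra is simple and Morita equivalent to $\dd(\h)\#W$. For $c\ge0$ its
spherical subalgebra is $\dd(Q_c)^W$, the ring $\dd(Q_c)$ is generated by $Q_c$
and its Fourier dual $Q_c^\flat$, and $\dd(Q_c)$ is an invertible
$Q_c\otimes Q_c^\flat$-module.}
\end{abstract}

\centerline{\bf Table of Contents}
\begin{center}{\footnotesize
\begin{tabular}{ll}
1.&{\tt Introduction}\\
2.&{\tt Heat-invariant modules over the Weyl algebra}\\
3.&{\tt Simplicity and Morita equivalence}\\
4.&{\tt The Cherednik algebra at integral parameters}\\
5.&{\tt Applications of the Fourier transform}
\end{tabular}}
\end{center}

\section{Introduction}

Consider a finite reflection group $W$ of a Euclidean space, and write $\h$ for
the complexification of that space. Choose orthonormal coordinates
$x_1,\dots,x_n$ and a $W$-stable set of roots $R=R_+\sqcup(-R_+)\subset\h^*$,
with one positive root $\alpha$ for each reflection $s_\alpha$. A $W$-invariant
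function $c:R\to\Z_{\ge0}$ determines the algebra of {\it quasi-invariants} of
Chalykh, Feigin and Veselov \cite{CV}, \cite{FV},
$$
Q_c=\{f\in\C[\h]\;\mid\; \alpha^{2c_\alpha+1}\text{ divides }f-s_\alpha(f)
\text{ for all }\alpha\in R_+\}.
$$
Its ring of differential operators, $\dd(Q_c)$, consists of the differential
operators on $\h$ with rational coefficients that map $Q_c$ to itself. For
$c=0$ this is the Weyl algebra $\dd(\h)$. Our purpose is to give a short proof
of the main theorem of \cite{BEG} (Theorems 7.21 and 9.7 there).

\begin{theorem}\label{main}
For every $W$ and every $W$-invariant $c:R\to\Z_{\ge0}$, the algebra $\dd(Q_c)$
is simple and Morita equivalent to $\dd(\h)$.
\end{theorem}

We know of two earlier routes to this theorem. The original one begins with the
monodromy of the Knizhnik--Zamolodchikov connection and a deformation argument
for Hecke algebras, which show that the standard modules over the rational
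Cherednik algebra $\hh_c$ are irreducible. Harish-Chandra bimodules are then
used to prove that $\hh_c$ is simple, and simplicity is passed on to
$\dd(Q_c)$. The Morita equivalence needs one more input, Opdam's non-vanishing
result for the shift operator. The extension to complex reflection groups in
\cite{BC1} also goes through the simplicity of $\hh_c$, obtained from
\cite{GGOR}. The second route is the theorem of Ben-Zvi and Nevins \cite{BN} on
Cohen--Macaulay varieties with smooth bijective normalization, which is based
on Grothendieck duality. Here one must know beforehand that $Q_c$ is
Cohen--Macaulay. The proof of this in \cite{EG2} uses the Baker--Akhiezer
function and the results of \cite{DJO} on singular parameters.

The proof below needs none of these results, and Dunkl operators do not occur
in it. Let $P$ be the right ideal of $\dd(\h)$ formed by the operators that map
$\C[\h]$ into $Q_c$. The Calogero--Moser operator
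\begin{equation}\label{CM}
\LL=\Delta-\sum_{\alpha\in R_+}\frac{2c_\alpha}{\alpha}\,\partial_\alpha,
\qquad \Delta=\sum_i\partial_i^2,\qquad
\partial_\alpha=\sum_i(\alpha,x_i)\,\partial_i,
\end{equation}
preserves $Q_c$. It follows that $P$ is isomorphic to each of its twists by the
automorphisms $x_i\mapsto x_i+t\partial_i$. The same is then true of the
modules $\Ext^i(P,\dd(\h))$. For $i>0$ these modules are supported on the
reflection hyperplanes, and a pigeonhole argument shows that they vanish. So
$P$ is projective, and it remains to compute its endomorphism ring.

The other results announced in the abstract of \cite{BEG} can now be derived,
in an order opposite to the original one. Let $\e=\frac1{|W|}\sum_{w\in W}w$.
The {\it Fourier dual} $Q_c^\flat$ is the span of the operators
$(\ad\LL)^k(q)$, where $k\ge 0$ and $q\in Q_c$ is homogeneous of degree $k$; see
\cite{Be} and \cite[(6.5)]{BEG}. The algebra $\hh_c$ is described in \S4.

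\begin{theorem}\label{more}
Let $c:R\to\Z$ be $W$-invariant. Then $\hh_c$ is simple and Morita equivalent
to $\dd(\h)\#W$. If $c\ge0$, then in addition
$\e\hh_c\e\simeq\dd(Q_c)^W$, the algebra $\dd(Q_c)$ is generated by $Q_c$ and
$Q_c^\flat$, and $\dd(Q_c)$ is a projective $Q_c\otimes Q_c^\flat$-module of
rank one.
\end{theorem}

Several ingredients are borrowed. The use of $P$ and its endomorphism ring goes
back to Smith and Stafford \cite{SS}; see also \cite{HS}, \cite{CS} and
\cite[\S9]{BEG}. The nilpotency of the map $u\mapsto\LL u-u\Delta$ was exploited
by Berest \cite{Be} and Chalykh \cite{C}, and the degree count that proves it is
close to \cite[\S10]{BEG}. The work nearest to ours is that of Berest and
Chalykh \cite{BC2}. In a more general setting they use this nilpotency, prove
that the analogue of $P$ is reflexive, identify its endomorphism ring, and ask
whether it is projective. Studying a bimodule through the supports of its
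$\Ext$ modules is familiar for Cherednik algebras, see e.g.\ \cite{Lo}. The step
that appears to be new is the projectivity criterion of \S2, together with the
vanishing lemma behind it.

The proof of Theorem \ref{main} is contained in \S\S2--3. Sections 4 and 5,
which are independent of each other, prove Theorem \ref{more}. We do not treat
the parts of \cite{BEG} on non-integral parameters, on traces, or on the
classification of Harish-Chandra bimodules.

\section{Heat-invariant modules over the Weyl algebra}

Put $\dd=\dd(\h)$ and $\delta=\prod_{\alpha\in R_+}\alpha$. The following two
standard facts, for which see \cite{MR}, are all that we quote in the proof of
Theorem \ref{main}.

\begin{itemize}
\item[(A)] The algebra $\dd$ is a simple Noetherian domain of finite global
dimension. The powers of $\delta$ form an Ore set in it, so that
$\dr:=\dd[\delta^{-1}]$ is flat over $\dd$ on both sides.
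\item[(B)] A nonzero finitely generated projective module over a simple ring is
a generator. Hence its endomorphism ring is Morita equivalent to the given
ring, and in particular is simple.
\end{itemize}

For $t\in\C$, let $\varphi_t=\exp(\frac t2\ad\Delta)$. This is the automorphism
of $\dd$ given by $x_i\mapsto x_i+t\partial_i$ and $\partial_i\mapsto\partial_i$.

\begin{definition}
A right $\dd$-module $M$ is {\it heat-invariant} if for each $t\in\C$ there is
a linear bijection $\Phi_t:M\to M$ with $\Phi_t(mu)=\Phi_t(m)\varphi_t(u)$ for
all $m\in M$, $u\in\dd$. The definition for left modules is symmetric.
\end{definition}

For example, suppose that $M$ carries a locally nilpotent linear operator
$\nabla$ such that
\begin{equation}\label{leib}
\nabla(mu)=\nabla(m)\,u+m\,[\Delta,u],\qquad m\in M,\ u\in\dd .
\end{equation}
Then $M$ is heat-invariant, with $\Phi_t=\exp(\frac t2\nabla)$.

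\begin{theorem}\label{crit}
Let $M$ be a finitely generated heat-invariant right $\dd$-module. If
$M\otimes_\dd\dr$ is projective over $\dr$, then $M$ is projective over $\dd$.
\end{theorem}

The proof depends on an algebraic uncertainty principle.

\begin{lemma}\label{van}
If $\delta$ acts locally nilpotently on a heat-invariant left or right
$\dd$-module $M$, then $M=0$.
\end{lemma}

\begin{proof}
Suppose that $M\ne0$, and choose a simple subquotient $N$ of $M$. By
heat-invariance, for each $t$ the element
$\varphi_t(\delta)=\prod_{\alpha\in R_+}(\alpha+t\partial_\alpha)$ acts locally
nilpotently on $M$, hence on $N$. So for each $t$ some factor
$\alpha+t\partial_\alpha$ has a nonzero kernel in $N$. The adjoint action of
this factor on $\dd$ is locally nilpotent, so the vectors killed by its powers
form a submodule. Therefore the factor is locally nilpotent on all of $N$.

As $R_+$ is finite, the same root $\alpha$ occurs for two values $s\ne t$. We
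obtain locally nilpotent operators $a,b$ on $N$ whose commutator is the scalar
$\lambda=\pm(s-t)(\alpha,\alpha)\ne0$. Take $v\ne0$ with $av=0$, and the least
$k$ with $b^kv=0$. Then $0=ab^kv=k\lambda\,b^{k-1}v\neq0$, a contradiction.
\end{proof}

\noindent{\sl Proof of Theorem \ref{crit}.}
Consider the left $\dd$-modules $\Ext^i_\dd(M,\dd)$. They are heat-invariant by
transport of structure, since $(\varphi_t,\Phi_t)$ is an automorphism of the
pair $(\dd,M)$. By (A), $M$ has a resolution $0\to F_r\to\dots\to F_0$ by
finitely generated projectives; take one with $r$ minimal. Localizing it gives
$$
\dr\otimes_\dd\Ext^i_\dd(M,\dd)\simeq\Ext^i_{\dr}(M\otimes_\dd\dr,\dr)=0,
\qquad i>0 .
$$
Thus $\delta$ acts locally nilpotently on $\Ext^i_\dd(M,\dd)$ for $i>0$, and
these modules vanish by Lemma \ref{van}. If $r>0$, it follows that
$\Ext^r_\dd(M,F_r)=0$. Then $F_r\to F_{r-1}$ splits and the resolution can be
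shortened. Hence $r=0$. \qed

\section{Simplicity and Morita equivalence}

Fix $c\ge0$, and abbreviate
$$
A=\C[\h],\qquad Q=Q_c,\qquad E=\dd(Q),\qquad
P=\{u\in\dd\mid u(A)\subset Q\}.
$$
A differential operator that preserves $A$ has polynomial coefficients. So
$EP\subset P$, and $P$ is an $E$-$\dd$-bimodule. In view of (B), Theorem
\ref{main} follows from

\begin{theorem}\label{proj}
The right ideal $P\subset\dd$ is nonzero, finitely generated and projective,
and $\End_\dd(P)=E$.
\end{theorem}

We start with a computation along one hyperplane. Let $\oo_\alpha$ be the ring
of rational functions with denominator prime to $\alpha$, and put
$$
Q^\alpha=\{f\in\oo_\alpha\mid f-s_\alpha(f)\in\alpha^{2c_\alpha+1}\oo_\alpha\},
\qquad\text{so that}\quad
Q=A[\delta^{-1}]\cap\bigcap_{\alpha\in R_+}Q^\alpha .
$$
Each $Q^\alpha$ is a ring, and an element of $Q$ that is not divisible by
$\alpha$ is invertible in $Q^\alpha$. A nonzero function that is odd under
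$s_\alpha$ has odd order along $\alpha=0$. Hence
$\alpha^{2c_\alpha}\oo_\alpha\subset Q^\alpha$, and therefore
$$
\theta:=\prod_{\alpha\in R_+}\alpha^{2c_\alpha}\ \in\ P .
$$
Part (i) of the next lemma is due to \cite{C} and \cite{FV}.

\begin{lemma}\label{local}
\vi The operator $\LL$ belongs to $E$.

\vii For each $\alpha\in R_+$, the polynomial $\LL^{c_\alpha}(\theta)$ is not
divisible by $\alpha$.
\end{lemma}

\begin{proof}
For $h\in\oo_\alpha$, formula \eqref{CM} gives
\begin{equation}\label{ind}
\LL(\alpha^kh)\equiv(\alpha,\alpha)\,k(k-1-2c_\alpha)\,\alpha^{k-2}h
\pmod{\alpha^{k-1}\oo_\alpha}.
\end{equation}
Split $f\in Q$ into its even and odd parts $f_+,f_-$ under $s_\alpha$. The
function $\partial_\alpha f_+$ is odd, hence divisible by $\alpha$, so
$\LL(f_+)\in\oo_\alpha$. Since $\LL$ commutes with $s_\alpha$, the function
$\LL(f_+)$ is even, and so it lies in $Q^\alpha$. By \eqref{ind} with
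$k=2c_\alpha+1$, we also have
$\LL(f_-)\in\alpha^{2c_\alpha}\oo_\alpha\subset Q^\alpha$. This proves (i). For
(ii), apply \eqref{ind} with $k=2c_\alpha,2c_\alpha-2,\dots,2$ in turn. None of
the coefficients is zero.
\end{proof}

\noindent{\sl Proof of Theorem \ref{proj}.}
Define an operator $\nabla$ on $\dr$ by $\nabla u=\LL u-u\Delta$. It satisfies
\eqref{leib}, and it preserves $P$ by Lemma \ref{local}(i). For
$u=\sum f_k\,\partial^k$, with the coefficients written on the left, let
$\deg u$ be the largest degree of the rational functions $f_k$ (degree of the
numerator minus degree of the denominator). The formula
$$
\nabla u=[\Delta,u]-\sum_{\alpha\in R_+}\frac{2c_\alpha}{\alpha}\,
\partial_\alpha\circ u
$$
shows that $\deg\nabla u\le\deg u-1$. Nonzero elements of $P$ have polynomial
coefficients, hence non-negative degree. Thus $\nabla$ is locally nilpotent on
$P$, and $P$ is heat-invariant. It is finitely generated because $\dd$ is
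Noetherian, and $P\otimes_\dd\dr=\dr$ because $\theta\in P$. By Theorem
\ref{crit}, $P$ is projective.

Every endomorphism of $P$ extends to $P\otimes_\dd\dr=\dr$. Therefore
$$
\End_\dd(P)=\{u\in\dr\mid uP\subset P\}.
$$
This ring contains $E$; note that $E\subset P\theta^{-1}\subset\dr$.
Conversely, suppose that $uP\subset P$. Then $u$ preserves the span $J$ of the
functions $p(a)$ with $p\in P$, $a\in A$. This span is an $E$-submodule of $Q$
containing $\theta$. Fix $\alpha$ and put $g=\LL^{c_\alpha}(\theta)$, so that
$gQ\subset J$. If $f\in Q$ and $r$ exceeds the order of $u$, the identity
$(\ad g)^r(u)=0$ gives
$$
g^r\,u(f)=-\sum_{j=1}^r(-1)^j\binom rj\,g^{r-j}\,u(g^jf)\ \in\ J\subset Q .
$$
By Lemma \ref{local}(ii), $g$ is invertible in $Q^\alpha$, so
$u(f)\in Q^\alpha$. As $\alpha$ was arbitrary, $u(f)\in Q$. Thus $u\in E$. \qed

\smallskip
The proof of Theorem \ref{main} is now complete.

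\begin{remark}
The group $W$ was used only in Lemma \ref{local}(i). So Theorem \ref{proj} holds
for any finite arrangement of non-isotropic linear hyperplanes with
multiplicities, provided that the operator \eqref{CM} preserves its
quasi-invariants. Compare the question raised in \cite[\S5]{BC2}.
\end{remark}

For the rest of the paper we need one further consequence of Lemma \ref{van}.

\begin{proposition}\label{nilp}
$E=\{u\in\dr\mid(\ad\LL)^k(u)=0\text{ for some }k\}$.
\end{proposition}

\begin{proof}
We use the identity $\nabla(up)=[\LL,u]\,p+u\,\nabla p$. Choose a nonzero
$p\in P$ with $\nabla p=0$. If $u\in E$, then $(\ad\LL)^k(u)\,p=\nabla^k(up)=0$
for large $k$. Since $\dr$ is a domain, $(\ad\LL)^k(u)=0$.

For the converse, let $P'\supset P$ be the set of elements of $\dr$ killed by a
power of $\nabla$. By \eqref{leib}, $P'$ is a right $\dd$-module and $P'/P$ is
heat-invariant. Since $P\otimes_\dd\dr=\dr$, the action of $\delta$ on $P'/P$
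is locally nilpotent. Hence $P'=P$ by Lemma \ref{van}. If now
$(\ad\LL)^k(u)=0$, the identity above gives $uP\subset P'=P$, and $u\in E$ by
Theorem \ref{proj}.
\end{proof}

\section{The Cherednik algebra at integral parameters}

Filter $\dr\#W$ by the order of differential operators, with $W$ in degree
zero. The associated graded algebra is $S[\delta^{-1}]\#W$, where
$S=\C[x,\xi]$ and $\xi_i$ is the symbol of $\partial_i$. We use the Dunkl
realization of $\hh_c$, see \cite[Theorem 1.3 and Proposition 4.5]{EG}. It says
that the operators
$$
y_i=\partial_i-\sum_{\alpha\in R_+}c_\alpha\frac{(\alpha,x_i)}{\alpha}\,
(1-s_\alpha)
$$
commute with each other, that $\hh_c$ is the subalgebra of $\dr\#W$ generated by
$W$, the $x_i$ and the $y_i$, and that $\gr\hh_c=S\#W$. We also use the fact
that $\dd\#W$ is simple \cite{Mo}.

\begin{theorem}\label{cher}
\vi If $c\ge0$ is integral, then $u\mapsto u\e$ is an isomorphism
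$E^W\to\e\hh_c\e$.

\vii For any integral $c$, the algebra $\hh_c$ is simple and Morita equivalent
to $\dd\#W$.
\end{theorem}

Put $\YY=\sum y_i^2$. This element commutes with $W$ and with the $y_i$. The
commutators $[y_i,x_j]$ lie in $\C W$, so $(\ad\YY)^2(x_j)=0$. Hence $\ad\YY$ is
locally nilpotent on $\hh_c$. Using $y_i\e=\partial_i\e$, one finds that
$\YY\e=\e\YY=\LL\e=\e\LL$.

We shall use twice the following standard way of isolating a coefficient. Let
$\sigma=\sum\sigma_w w\in S[\delta^{-1}]\#W$ and $f\in S$. For $g\in W$, the map
$\sigma\mapsto\sigma f-g(f)\sigma$ multiplies $\sigma_w$ by $w(f)-g(f)$. So the
composite of these maps over all $g\ne1$ sends $\sigma$ to
\begin{equation}\label{isol}
\sigma_1\cdot\prod_{g\ne1}\bigl(f-g(f)\bigr).
\end{equation}

The next lemma is a form of the well-known maximal order property of $\hh_c$;
compare also \cite[\S10]{BEG}.

\begin{lemma}\label{max}
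Let $\Lambda\subset\dr\#W$ be a subalgebra such that
$\delta^N\Lambda\,\delta^N\subset\dd\#W$ for some even $N$.

\vi We have $\gr\Lambda\cap S[\delta^{-1}]\subset S$.

\vii If $\Lambda\supset\hh_c$, then $\Lambda=\hh_c$.
\end{lemma}

\begin{proof}
If $\sigma\in\gr\Lambda\cap S[\delta^{-1}]$, then $\delta^{2N}\sigma^k\in S$
for all $k$. Unique factorization gives $\sigma\in S$, which is (i).

For (ii), take $\sigma\in\gr\Lambda$ and a linear form $f$ in $\xi$ with
trivial stabilizer in $W$. Since $S\#W\subset\gr\Lambda$, the element
\eqref{isol} lies in $\gr\Lambda$, hence in $S$ by (i). Its second factor is a
nonzero polynomial in $\xi$ alone, so it is prime to $\delta$. Thus
$\sigma_1\in S$. Replacing $\sigma$ by $\sigma w^{-1}$ gives $\sigma_w\in S$ for
all $w$. So $\gr\Lambda=\gr\hh_c$, and $\Lambda=\hh_c$.
\end{proof}

\noindent{\sl Proof of Theorem \ref{cher}.}
(i) The map $u\mapsto u\e$ identifies $\dr^W$ with $\e(\dr\#W)\e$. Let $B$ be
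the subalgebra corresponding to $\e\hh_c\e$, so that $\gr B=S^W$. For $u\in B$
we have $[\LL,u]\e=[\YY,u\e]$. Hence $\ad\LL$ is locally nilpotent on $B$, and
$B\subset E^W$ by Proposition \ref{nilp}. Since $E\theta\subset\dd$, Lemma
\ref{max}(i) gives $\gr E^W\subset S^W$. Therefore $B=E^W$.

(ii) Let $\varepsilon$ be the character by which $W$ acts on the product of the
positive roots with $c_\alpha<0$. Then $\varepsilon(s_\alpha)=-1$ exactly when
$c_\alpha<0$. The defining relations of $\hh_c$ involve $c$ only through the
products $c_\alpha s_\alpha$, so the substitution $w\mapsto\varepsilon(w)w$
gives $\hh_c\simeq\hh_{|c|}$. We may therefore assume that $c\ge0$. Put
$$
\PP=\hh_c\,\e\,P\subset\dr\#W .
$$
As $P$ is stable under conjugation by $W$, this is an
$\hh_c$-$(\dd\#W)$-bimodule. We check that, as a right $\dd$-module, it
satisfies the three hypotheses of Theorem \ref{crit}.

Since $S$ is finite over $S^W$, we have $\hh_c\e=\sum h_j\e B$ for finitely
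many $h_j\in\hh_c$. By (i), $BP\subset P$. So $\PP=\sum h_j\e P$ is finitely
generated.

The operator $m\mapsto\YY m-m\Delta$ satisfies \eqref{leib}, and it sends $h\e p$
to $[\YY,h]\,\e p+h\e\,\nabla p$. So it preserves $\PP$ and is locally nilpotent
on it. Thus $\PP$ is heat-invariant.

The localization $\PP\otimes_\dd\dr=\hh_c\,\e\,\dr$ is a right ideal of
$\dr\#W$. It contains $A[\delta^{-1}]\,\e\,A[\delta^{-1}]$, because $\delta^2$
commutes with $\e$. By \eqref{isol} with $\sigma=\e$, it contains
$\prod_{g\ne1}(f-g(f))$ for every $f\in A$. These functions have no common zero
on the set $\delta\neq0$, since $W$ acts freely there. Hence
$\PP\otimes_\dd\dr=\dr\#W$, which is free over $\dr$.

So $\PP$ is projective over $\dd$. Averaging over $W$ shows that it is
projective over $\dd\#W$. By (B), the ring
$$
\Lambda=\End_{\dd\#W}(\PP)=\{u\in\dr\#W\mid u\PP\subset\PP\}
$$
is simple and Morita equivalent to $\dd\#W$. It contains $\hh_c$. For large $N$
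we have $\delta^N\in\PP$ by the last paragraph, and
$\delta^N\PP\subset\dd\#W$ by finite generation. Thus
$\delta^N\Lambda\,\delta^N\subset\dd\#W$, and $\Lambda=\hh_c$ by Lemma
\ref{max}(ii). \qed

\section{Applications of the Fourier transform}

We return to the notation of \S3 and write $Q^\flat=Q_c^\flat$. Since
$A^W\subset Q\subset A$, the algebra $Q$ is finitely generated and $A$ is a
finite $Q$-module. The remaining part of Theorem \ref{more} is

\begin{theorem}\label{four}
\vi The algebra $E$ is generated by $Q$ and $Q^\flat$.

\vii With $Q$ acting on the left and $Q^\flat$ on the right, $E$ is a
projective $Q\otimes Q^\flat$-module of rank one.
\end{theorem}

The proof uses two symmetries of $E$; compare \cite[\S7]{BEG}. Let
$\XX=\sum x_i^2$. In the triangular algebra
$\left(\begin{smallmatrix}E&P\\0&\dd\end{smallmatrix}\right)$ consider the
elements $X=\frac12\operatorname{diag}(\XX,\XX)$ and
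$Y=-\frac12\operatorname{diag}(\LL,\Delta)$. The derivation $\ad X$ is locally
nilpotent because it lowers the order, and $\ad Y$ is locally nilpotent by
\S3. The automorphism $\exp(\ad X)\exp(-\ad Y)\exp(\ad X)$ preserves the three
blocks. So it gives automorphisms $F_E$ of $E$ and $F_\dd$ of $\dd$, and a
linear bijection $F_P$ of $P$, with
\begin{equation}\label{FP}
F_P(upv)=F_E(u)\,F_P(p)\,F_\dd(v),\qquad u\in E,\ p\in P,\ v\in\dd .
\end{equation}
One checks directly that $F_\dd(x_i)=\partial_i$. In $E$, the elements
$\frac12\XX$ and $-\frac12\LL$, with their commutator
$\sum x_i\partial_i+\frac n2-\sum_{\alpha\in R_+}c_\alpha$, form an
$\mathfrak{sl}_2$-triple. Under its adjoint action, a homogeneous $q\in Q$ of
degree $k$ is a highest vector of weight $k$ in a finite-dimensional module.
Therefore
$$
q^\flat:=F_E(q)=\frac1{2^k\,k!}\,(\ad\LL)^k(q).
$$
Thus $Q^\flat=F_E(Q)$ is an algebra isomorphic to $Q$, and $(\XX)^\flat=\LL$.

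The second symmetry is the anti-involution $u^*=\theta\,u^{\mathsf t}\theta^{-1}$
of $\dr$, where $u^{\mathsf t}$ is the formal transpose. It fixes all functions,
and it fixes $\LL=\theta\sum_i\partial_i\circ\theta^{-1}\circ\partial_i$. By
Proposition \ref{nilp}, it preserves $E$.

\begin{lemma}\label{fg}
The $Q\otimes Q^\flat$-module $E$ is finitely generated.
\end{lemma}

\begin{proof}
Put $p_0=F_P(\theta)\neq0$. Applying \eqref{FP} to $q\theta=\theta q$ gives
$q^\flat p_0=p_0\,q(\partial)$ for $q\in Q$. So $u\mapsto up_0$ embeds $E$ in
$\dd\simeq A\otimes\C[\partial]$ as a $Q\otimes Q$-module. The latter module is
Noetherian.
\end{proof}

For $a\in\h$, let $\n_a\subset A$ be the ideal of $a$, and put
$\m_a=Q\cap\n_a$. Every maximal ideal of $Q$ has this form. Write
$\m_a^\flat=F_E(\m_a)$ and $\n_a(\partial)=F_\dd(\n_a)$. We shall use
Kashiwara's theorem for a point \cite[Theorem 1.6.1]{HTT}: a right $\dd$-module
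in which every element is killed by a power of $\n_a$ is a direct sum of copies
of the simple module $\dd/\n_a\dd$.

\begin{lemma}\label{fib}
For every $a\in\h$ there are isomorphisms

\vi $P/\m_aP\simeq\dd/\n_a\dd$ of right $\dd$-modules;

\vii $E/E\m_a^\flat\simeq P/P\n_a(\partial)$ of left $E$-modules.
\end{lemma}

\begin{proof}
First, $Q$ separates the points of $\h$; we repeat the argument of
\cite[Lemma 7.3]{BEG}. Given $b\ne a$, choose $f\in A$ with $f(a)\ne0=f(b)$, and
let $W_a$ be the stabilizer of $a$. The polynomial
$$
\prod_{\alpha\in R_+,\ \alpha(a)\ne0}\alpha^{2c_\alpha}\;\cdot
\prod_{w\in W_a}w(f)
$$
is $s_\alpha$-invariant if $\alpha(a)=0$, and is divisible by
$\alpha^{2c_\alpha}$ otherwise. So it lies in $Q$, and it vanishes at $b$ but
not at $a$. Consequently $\m_aA$ contains a power of $\n_a$.

Next, if $p\in P$ has order at most $r$, then
\begin{equation}\label{move}
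p\,\m_a^{r+1}\subset\m_aP\qquad\text{and}\qquad\m_a^{r+1}p\subset P\m_a .
\end{equation}
This follows by induction on $r$, since for $q\in Q$ the commutator $[q,p]$ lies
in $P$ and has lower order.

By the first inclusion and Kashiwara's theorem,
$P/\m_aP=(E/\m_aE)\otimes_EP$ is a direct sum of copies of $\dd/\n_a\dd$. By
Theorem \ref{proj} and (B), the functor $-\otimes_EP$ is an equivalence. So
$M=E/\m_aE$ is a direct sum of the same number of copies of one simple module.
The evaluation $\mathrm{ev}_a$ generates a nonzero submodule $M'$ of the right
$E$-module $\Hom_\C(Q,\C)$, and $M'$ is a quotient of $M$. Moreover,
$$
\Hom_E(M,M')=\{\lambda\in M'\mid\lambda(\m_a)=0\}=\C\cdot\mathrm{ev}_a .
$$
Hence the number of copies is one. This proves (i), and shows that $E/\m_aE$ is
simple.

The anti-automorphism $u\mapsto F_E(u^*)$ takes $\m_aE$ to $E\m_a^\flat$, so
$E/E\m_a^\flat$ is simple too. The module $V=P/P\n_a(\partial)$ is also simple,
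being the image of the simple module $\dd/\dd\n_a(\partial)$ under the
equivalence $P\otimes_\dd-$. Applying $F_P$ to the second inclusion in
\eqref{move}, we see that each element of $V$ is killed by a power of
$\m_a^\flat$. So some nonzero element of $V$ is killed by $\m_a^\flat$. It
defines a nonzero map $E/E\m_a^\flat\to V$, which must be an isomorphism.
\end{proof}

\noindent{\sl Proof of Theorem \ref{four}.}
(i) We follow the conductor argument of Levasseur and Stafford \cite{LS}. Let
$E'$ be the subalgebra generated by $Q$ and $Q^\flat$. It is also generated by
$Q$ and $\LL$, so it is stable under $u\mapsto u^*$. Let $z$ be a positive power
of $\delta$ that is divisible by $\theta$. Then $z\in Q$, and $\ad z$ is locally
nilpotent on $E'$. Hence $\bigcup_k z^{-k}E'$ is a subalgebra of $\dr$. It
contains $A[\delta^{-1}]$ and $\LL$, so it contains
$\partial_i=\frac12\bigl([\LL,x_i]+\theta^{-1}\partial_i(\theta)\bigr)$, and it
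equals $\dr$.

By Lemma \ref{fg}, it follows that $z^kE\subset E'$ for some $k$. Applying
$u\mapsto u^*$ gives $Ez^k\subset E'$. Thus $E'$ contains the nonzero ideal
$Ez^{2k}E$. Since $E$ is simple, $E'=E$.

(ii) By Lemma \ref{fib}, the fibre of $E$ at the closed point given by
$a,b\in\h$ is
$$
E/(\m_aE+E\m_b^\flat)\;\simeq\;P/\bigl(\m_aP+P\n_b(\partial)\bigr)
\;\simeq\;\dd/\bigl(\n_a\dd+\dd\n_b(\partial)\bigr)\;\simeq\;\C .
$$
So $E$ is a finitely generated module over the affine domain
$Q\otimes Q^\flat$, and all its fibres at closed points have dimension one.
Such a module is projective of rank one. \qed

\end{document}
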